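# Kinematics-preserving Closures of the Grad Hierarchy

Claude

*Autonomous unpublished manuscript*

**Contents:** 1 Introduction; 2 Structures in Closed Hierarchies; 3 Hamiltonian Closures; 4 Particular Realizations; 5 Concluding Remarks

**Abstract**

A closure of a kinematics-preserving hierarchy is Hamiltonian if the closed bracket satisfies the Jacobi identity. We characterize the Hamiltonian closures of the Grad hierarchy that retain the pressure tensor, in every space dimension $d\ge2$ and with any finite number of moments. They are exact reductions to distributions supported at finitely many, possibly complex, velocities. With the kinetic energy, none of them is strongly hyperbolic. Euler's fluid mechanics is consequently the only Galilean invariant moment level with an energy field that inherits both the Hamilton and the Godunov structure. The ten-moment level has no Hamiltonian closure at all. The positive and extensive Hamiltonian closures are superpositions of cold beams, and we list all orders at which they exist.

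## 1 Introduction

*A closure* is a rule that expresses the state on an upper level of description through the state on a lower level. In Grmela's multiscale thermodynamics [1] it is the second of two steps. The first step rewrites the upper Poisson bracket as a kinematics-preserving hierarchy, in which the lower state variables remain coupled to the distribution function $f$. The closure then removes $f$, and the result is required to be Hamiltonian.

In [1] this requirement is met in two cases. In one, $f$ is frozen, so that the closed Poisson bivector is constant. In the other, the lower variables are the fields of mass, momentum and entropy, and $f$ drops out by itself. The latter case is described there as exceptional. The problem that remains is the following.

*Which closures preserve the Jacobi identity when the lower level is richer than classical fluid mechanics?*

Many examples are known in one space dimension [2]. In higher dimensions, Burby [3] constructed an infinite family of examples, and de Guillebon and Chandre [4] showed that neglecting the third central moments destroys the Jacobi identity. To our knowledge, no description of all Hamiltonian closures has been given for $d\ge2$.

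Our aim is to give such a description for levels that contain the pressure tensor. We extract differential identities from the Jacobi identity in Section 2 and solve them in Section 3. Theorems 1 and 2 apply to arbitrary local state variables, entropy densities included. They show that a Hamiltonian closure is exact and cannot be strongly hyperbolic. Theorems 3 and 4 give necessary and sufficient conditions when the state variables are Grad's moments. In Section 4 we compare with earlier work and apply the results to the classical levels.

## 2 Structures in Closed Hierarchies

The position $r$ lies in a periodic box of side $2\pi$, the momentum is $v\in\mathbb R^d$, and the particle mass is one. Unless stated otherwise, $d\ge2$. We write $\nabla_j=\partial/\partial r_j$ and $\partial_j=\partial/\partial v_j$, and sum over repeated indices. The letters $k,l$ denote vectors, with $\nabla_k=k_j\nabla_j$ and similarly for other indexed quantities. The real polynomials in $v$ form the space $\mathcal P$, and those of degree at most $N$ form $\mathcal P_N$.

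### 2.1 Closed Bracket

The kinematics of $f(r,v)$ is expressed in the Poisson bracket

$$\{A,B\}^{\uparrow}=\int dr\int dv\,f\,[A_f,B_f],\qquad [a,b]=\nabla_ja\,\partial_jb-\nabla_jb\,\partial_ja .\tag{1}$$

The lower state variables are $n$ fields $y_\alpha(r)=F_\alpha(f(r,\cdot))$ with values in an open set $M^{\downarrow}\subset\mathbb R^n$. The functionals $F_\alpha$ may be nonlinear.

A *closure* is a family $\hat f(y;v)$ with $F_\alpha(\hat f(y;\cdot))=y_\alpha$. It may change sign or be a generalized function. We put $\langle g\rangle=\int dv\,\hat f g$ and denote by $z_\alpha(y;v)$ the derivative $\delta F_\alpha/\delta f(v)$ at $\hat f$. We assume that the velocity integrals below are smooth in $y$, that they can be differentiated under the integral sign, and that the chain rule $\int dv\,z_\alpha\,\partial\hat f/\partial y_\beta=\delta_{\alpha\beta}$ holds.

Restricting (1) to functionals of $y$ and replacing $f$ by $\hat f$ gives the *closed bracket*

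$$\{A,B\}=\int dr\,\big\langle[z_\alpha A_{y_\alpha},z_\beta B_{y_\beta}]\big\rangle .\tag{2}$$

This is the lower part of the hierarchy of [1] after closure. The closure is *Hamiltonian* if (2) satisfies the Jacobi identity.

A polynomial $a$ is *retained* if $\int dv\,fa$ is a linear combination of the $F_\alpha$. The level *contains the pressure tensor* if all of $\mathcal P_2$ is retained. We assume this from here to the end of Section 3, and write $\rho=\langle1\rangle$, $u=\langle v\rangle$. An invertible change of the variables $y$ does not alter (2), so formulations in central moments are included.

### 2.2 Hamiltonian Vector Fields

Let $c(r,v)$ be a retained polynomial with coefficients depending on $r$, and let $H_c=\int dr\,\langle c\rangle$. Integration by parts gives $\{A,H_c\}=\int dr\,A_{y_\alpha}X_c^\alpha$, where

$$X^\alpha_c=-\Big(\int dv\,z_\alpha\,\partial_jc\,\frac{\partial\hat f}{\partial y_\beta}\Big)\nabla_jy_\beta-\langle\partial_j(z_\alpha\nabla_jc)\rangle .\tag{3}$$

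We introduce matrices $T_i$ and vector fields $Y_j$, $Z_{ij}$ on $M^{\downarrow}$ by

$$(T_i)_{\alpha\beta}=\int dv\,z_\alpha v_i\frac{\partial\hat f}{\partial y_\beta},\qquad Y_j^\alpha=\langle\partial_jz_\alpha\rangle,\qquad Z_{ij}^\alpha=\langle\partial_j(v_iz_\alpha)\rangle .$$

For functions $\varphi(r)$ and $\psi(r)$, formula (3) becomes

$$X_{(k\cdot v)^2/2}=-T_k\nabla_ky,\qquad X_\varphi=-Y_j\nabla_j\varphi,\qquad X_{\psi\,k\cdot v}=-\psi\nabla_ky-k_iZ_{ij}\nabla_j\psi .\tag{4}$$

Let $\mathrm d$ be the exterior derivative on $M^{\downarrow}$. Matrices act on covectors from the right. For a retained $a$, the definitions give

$$\mathrm d\langle a\rangle\,T_i=\mathrm d\langle v_ia\rangle,\qquad \mathrm d\langle a\rangle(Y_j)=\langle\partial_ja\rangle,\qquad \mathrm d\langle a\rangle(Z_{ij})=\langle\partial_j(v_ia)\rangle .\tag{5}$$

The kinetic energy, together with an external or self-consistent potential $\varphi$, generates the lower time evolution

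$$\frac{\partial y}{\partial t}+T_j\nabla_jy=-Y_j\nabla_j\varphi .\tag{6}$$

### 2.3 Jacobi Identity

The bracket (2) is of hydrodynamic type, and general Jacobi conditions for such brackets are known [5]. We derive directly the consequences that we need. The symbol $D_\xi$ denotes the directional derivative on $M^{\downarrow}$, and $\mathcal L$ the Lie derivative.

**Lemma 1.** *For a Hamiltonian closure,*

$$T_iT_j=T_jT_i,\qquad \mathcal L_{Y_i}Y_j=0,\qquad \mathcal L_{Y_j}T_i=\delta_{ij}\,\mathrm{Id},\qquad T_iY_j=Z_{ij},\tag{7}$$

*and for all $k,l\in\mathbb R^d$ and $\xi,\eta\in\mathbb R^n$,*

$$\mathcal N_{kl}(\xi,\eta):=(D_{T_l\eta}T_k)\xi+T_k(D_\xi T_l)\eta-(D_{T_k\xi}T_l)\eta-T_l(D_\eta T_k)\xi=0 .\tag{8}$$

*Proof.* Let $b$, $c$ and $[b,c]$ be retained. Then $\{H_b,H_c\}=H_{[b,c]}$. The Jacobi identity for $H_b$, $H_c$ and an arbitrary linear functional reads

$$X_b'X_c-X_c'X_b=X_{[b,c]},\tag{9}$$

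where the prime denotes linearization with respect to the field $y$. We make three choices of $b$ and $c$.

(i) Let $b=(k\cdot v)^2/2$ and $c=(l\cdot v)^2/2$. By (4), equation (9) is

$$\mathcal N_{kl}(\nabla_ky,\nabla_ly)+(T_kT_l-T_lT_k)\nabla_k\nabla_ly=0 .$$

If $k,l$ are linearly independent, the three derivatives of $y$ can be prescribed independently at a point, so both terms vanish. For fixed $\xi,\eta$, the expression $\mathcal N_{kl}(\xi,\eta)$ is bilinear in $k,l$. Since $d\ge2$, independent pairs are dense, and (8) holds for all pairs.

(ii) Let $b=\varphi$ and $c=\psi$. Then (9) is $\nabla_i\varphi\nabla_j\psi\,(D_{Y_j}Y_i-D_{Y_i}Y_j)=0$.

(iii) Let $b=\varphi$ and $c=(k\cdot v)^2/2$, so that $[b,c]=(\nabla_k\varphi)\,k\cdot v$. With $(\mathcal L_YT)\xi=(D_YT)\xi-D_{T\xi}Y+TD_\xi Y$, equation (9) is

$$\nabla_j\varphi\,(\mathcal L_{Y_j}T_k)\nabla_ky+T_kY_j\,\nabla_k\nabla_j\varphi=\nabla_k\varphi\,\nabla_ky+k_iZ_{ij}\nabla_k\nabla_j\varphi .$$

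The terms with first and with second derivatives of $\varphi$ give the last two relations in (7). ∎

Since the $T_i$ commute, every $p\in\mathcal P$ defines a 1-form

$$\theta_p=\mathrm d\rho\;p(T_1,\dots,T_d).$$

Matrices satisfying (8) are called strong symmetries of each other in Nijenhuis geometry, where they are known to generate chains of conservation laws [6]. The first assertion of the next lemma is an instance of this mechanism.

**Lemma 2.** *For a Hamiltonian closure, all the forms $\theta_p$ are closed, and*

$$\mathrm d\big(\theta_p(Y_j)\big)=\theta_{\partial_jp},\qquad \theta_{\partial_jp}(Y_i)=\theta_{\partial_ip}(Y_j).\tag{10}$$

*Proof.* For any 1-form $\theta$ we have $\mathrm d\theta(\xi,\eta)=(D_\xi\theta)\eta-(D_\eta\theta)\xi$. The product rule and $T_kT_l=T_lT_k$ give

$$\mathrm d(\theta T_kT_l)(\xi,\eta)=\mathrm d(\theta T_k)(\xi,T_l\eta)+\mathrm d(\theta T_l)(T_k\xi,\eta)-\mathrm d\theta(T_k\xi,T_l\eta)+\theta(\mathcal N_{kl}(\xi,\eta)).$$

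The forms $\theta_1=\mathrm d\rho$ and $\theta_{v_i}=\mathrm du_i$ are closed. By (8) and induction on the degree, so is every $\theta_p$.

By (5), $\mathrm d\rho(Y_j)=0$, and hence $\mathcal L_{Y_j}\mathrm d\rho=0$. With (7) this gives $\mathcal L_{Y_j}\theta_p=\theta_{\partial_jp}$. Cartan's formula turns this into the first relation in (10). The second is the equation $\mathrm d\theta_p(Y_i,Y_j)=0$ for the commuting fields $Y_i$, $Y_j$. ∎

## 3 Hamiltonian Closures

### 3.1 Passage Back to Kinetic Theory

We first show that a Hamiltonian closure determines a solution of the whole infinite hierarchy.

**Theorem 1.** *Let a level containing the pressure tensor have a Hamiltonian closure. There is a unique smooth family of linear functionals $\nu=\nu_y$ on $\mathcal P$ such that*

$$\nu(\partial_jp)=\theta_p(Y_j),\qquad \mathrm d\nu(p)=\theta_p .\tag{11}$$

*It has the following properties.*

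*(a) $\nu(a)=\langle a\rangle$ for $a\in\mathcal P_2$.*

*(b) If $y(r,t)$ is a smooth solution of (6), then $\nu_{y(r,t)}$ solves every moment equation of the collisionless kinetic equation:*

$$\frac{\partial\nu(p)}{\partial t}+\nabla_j\nu(v_jp)=-\nabla_j\varphi\;\nu(\partial_jp),\qquad p\in\mathcal P .$$

*(c) Each $\nu_y$ is a finite linear combination of values and derivatives at finitely many points of $\mathbb C^d$.*

*Proof.* Define $\nu(\partial_1p)=\theta_p(Y_1)$. To see that this is unambiguous, let $\partial_1p=0$. Then $p=\partial_2q$ with $\partial_1q=0$, and (10) gives $\theta_p(Y_1)=\theta_{\partial_1q}(Y_2)=0$.

For arbitrary $p$, write $p=\partial_1q$. By (10),

$$\nu(\partial_jp)=\theta_{\partial_jq}(Y_1)=\theta_p(Y_j),\qquad \mathrm d\nu(p)=\mathrm d(\theta_q(Y_1))=\theta_p .$$

This proves (11). Uniqueness holds because $\partial_1$ maps $\mathcal P$ onto itself.

(a) By (5), $\theta_a=\mathrm d\langle a\rangle$ for $a\in\mathcal P_2$. Equations (11), (7) and (5) then give

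$$\nu(\partial_j(v_ja))=\theta_a(T_jY_j)=\langle\partial_j(v_ja)\rangle .\tag{12}$$

For homogeneous $a$ we have $\partial_j(v_ja)=(d+\deg a)\,a$, and (a) follows.

(b) Apply the covector $\theta_p$ to (6) and use (11).

(c) Fix $y$ and $k\ne0$. Let $\chi$ be the minimal polynomial of $T_k(y)$. At this state $\theta_{\chi(k\cdot v)p}=0$, so that

$$\nu_y\big(\partial_l(\chi(k\cdot v)\,p)\big)=0\quad\text{for all }l\text{ and }p.\tag{13}$$

Choose $l\ne0$ orthogonal to $k$. Then $\partial_l$ does not act on $\chi(k\cdot v)$, and $\partial_lp$ runs through all polynomials. Hence

$$\nu_y\big(\chi(k\cdot v)\,q\big)=0\quad\text{for all }q\in\mathcal P .\tag{14}$$

Taking for $k$ the coordinate vectors, we see that $\nu_y$ vanishes on an ideal $(\chi_1(v_1),\dots,\chi_d(v_d))$ with all $\chi_i\neq0$. By Hermite interpolation in each variable, such a functional has the form stated in (c). ∎

### 3.2 Hamilton and Godunov Structures

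Equation (6) has the *Godunov structure* if it can be written as a system of local conservation laws with a companion law whose density has a positive definite Hessian. It is then symmetric hyperbolic [7], and every $T_k$ is diagonalizable.

**Theorem 2.** *Let a level containing the pressure tensor have a Hamiltonian closure. Then $T_k(y)$ is not diagonalizable, even over $\mathbb C$, for any $k\ne0$ and any state with $\rho\ne0$. In particular, (6) does not have the Godunov structure near any such state.*

*Proof.* Put $l=k$ in (13) and use (14). This gives $\nu_y(\chi'(k\cdot v)\,p)=0$ for all $p$.

If $T_k(y)$ is diagonalizable, then $\chi$ has simple roots. There are then polynomials $g,h$ of one variable with $g\chi+h\chi'=1$. Together with (14) this yields $\rho=\nu_y(1)=0$. ∎

*Remark 1.* The linearization of (6) at a constant state, with $\varphi=0$, propagates Fourier modes by the matrices $e^{-itT_k}$. By Theorem 2 these are unbounded in $k$ for each $t>0$, so the linearized operator does not generate a strongly continuous semigroup on $L^2$. This property is unchanged by bounded perturbations. A local collision term therefore does not repair it.

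### 3.3 Grad's Moments: Solution of the Jacobi Identity

A *Grad space* is a finite dimensional space $V\subset\mathcal P$ that contains $\mathcal P_2$, is spanned by homogeneous polynomials, and is mapped into itself by every $\partial_j$. Examples are all $\mathcal P_N$ with $N\ge2$, and the usual spaces of 13, 14, 21 and 26 moments in three dimensions.

Let the state variables be the moments in $V$, so that $y\in V^*$ and $n=\dim V$. Let $V'$ be the span of the derivatives of elements of $V$, and let $W$ be the span of the products $VV'$. The closure enters (2) only through the functions $\langle p\rangle$ with $p\in W$.

Consider a smooth family $\nu_y$ of functionals on $\mathcal P$ with $\nu_y|_V=y$. Its tangent space at $y$ consists of the functionals $p\mapsto\mathrm d\nu(p)(\xi)$, $\xi\in\mathbb R^n$. We call the family *invariant* if each tangent space

- contains the functionals $p\mapsto\nu_y(\partial_jp)$, and
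- contains, together with $\omega$, all the functionals $p\mapsto\omega(qp)$, $q\in\mathcal P$.

**Theorem 3.** *A closure for a Grad space is Hamiltonian if and only if its closed bracket coincides with the bracket closed by an invariant family. That family can be taken to be the finitely supported family of Theorem 1, and then $\mathrm d\langle p\rangle=\theta_p$ for all $p\in W$.*

*Proof of necessity.* For homogeneous $a\in V$ we have $(\deg a)\,a=v_i\partial_ia$. Induction on the degree with (5) gives $\theta_a=\mathrm d\langle a\rangle$ on $V$. Equation (12) therefore holds on $V$, and $\nu_y|_V=y$. The family is invariant by (11) and by $\theta_{qp}(\xi)=\theta_p(q(T)\xi)$. We compare the two brackets in two steps.

(Step 1) For $b\in V$ independent of $r$, formula (3) gives $X_b=-S_j\nabla_jy$, where $\mathrm d\langle a\rangle S_j=\mathrm d\langle a\,\partial_jb\rangle$ for $a\in V$. Fix $i,j$ and choose $c\in\mathcal P_2$ with $\partial_jc=v_i$. On fields depending only on $r_j$, the second-derivative terms in (9) give $S_jT_i=T_iS_j$. Hence

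$$\mathrm d\langle a\,\partial_jb\rangle=\mathrm d\rho\,a(T)S_j=\mathrm d\rho\,S_j\,a(T)=\mathrm d\langle\partial_jb\rangle\,a(T)=\theta_{a\partial_jb}.$$

The functional $\kappa=\langle\cdot\rangle-\nu$ on $W$ is thus locally constant in $y$. For $V$-valued gradients $a(r)$, $b(r)$, the two brackets differ by

$$\int dr\,\kappa([a,b])=\int dr\,\kappa\big(\partial_j(b\nabla_ja)\big).$$

It remains to prove that $\kappa(\partial_j(ab))=0$ for $a,b\in V$.

(Step 2) Keep $i,j,c$ as above, fix $y$, and put $G(a,b)=\langle\partial_j(ab)\rangle$. We identify $a\in V$ with the covector $\mathrm d\langle a\rangle$, so that $aT_i\in V$ is defined. At the constant field $y$, two functionals whose gradients $a(r_j)$, $b(r_j)$ depend only on $r_j$ have the bracket $\int dr\,G(\nabla_ja,b)$.

Take $A=H_{a\cos r_j}$, $B=H_{b\cos r_j}$ and $C=H_c$. At the constant field $X_c=0$, so $\{\{A,B\},C\}=0$. The gradients of $\{A,C\}$ and $\{B,C\}$ are $-aT_i\sin r_j$ and $-bT_i\sin r_j$. The Jacobi identity therefore reduces to

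$$G(aT_i,b)=G(a,bT_i).$$

This holds for every $i$. Since $a=\mathrm d\rho\,a(T)$, we can move $a(T)$ to the second argument and use (5) and (11):

$$G(a,b)=G(1,\theta_{ab})=\theta_{ab}(Y_j)=\nu(\partial_j(ab)).$$

*Proof of sufficiency.* Let $\nu$ be invariant. Define $H_p=\int dr\,\nu(p)$ for every polynomial $p$ with coefficients depending on $r$. For a $V$-valued $b(r)$, consider at each $r$ the functional

$$\omega(p)=-(\nabla_j\nu)(p\,\partial_jb)-\nu\big(\partial_j(p\nabla_jb)\big).$$

By invariance it is tangent to the family, so $\omega(p)=\mathrm d\nu(p)(\xi)$ for some $\xi$. Restricting to $V$ and comparing with (3) gives $\xi=X_b$. Consequently

$$\{H_p,H_b\}=\int dr\,\omega(p)=H_{[p,b]} .$$

For $V$-valued $a,b,c$ we obtain $\{\{H_a,H_b\},H_c\}=H_{[[a,b],c]}$, and the cyclic sum vanishes. This is the Jacobi identity for linear functionals. It implies the general case, because second derivatives of the functionals cancel in the cyclic sum of a skewsymmetric bracket [8]. ∎

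### 3.4 Positivity

We now add two physical requirements.

- A closure is *positive* if $\langle q^2\rangle\ge0$ for $q\in V'$. This holds whenever $\hat f\ge0$.
- A closure is *extensive* if $M^{\downarrow}$ is a cone and the functions $\langle p\rangle$, $p\in W$, are homogeneous of degree one in $y$. This holds whenever the closure commutes with multiplying $f$ by a positive constant.

We say that distinct points $w_1,\dots,w_K\in\mathbb R^d$ are *poised* for $V$ if arbitrary values and gradients at these points are taken by exactly one element of $V$. This requires $n=K(d+1)$.

**Theorem 4.** *A Grad space has a positive, extensive, Hamiltonian closure on some nonempty open cone if and only if it has a poised set. For every such closure, $K=n/(d+1)$ is an integer and, at every state,*

$$\langle p\rangle=\sum_{\alpha=1}^K\rho_\alpha\,p(w_\alpha),\qquad p\in W,\tag{15}$$

*with $\rho_\alpha>0$ and with poised points $w_\alpha$.*

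*Proof.* Suppose such a closure is given. By (5), the $T_i$ are homogeneous of degree zero and the $Y_j$ are linear in $y$. By (11), $\nu$ is homogeneous of degree one. Euler's identity and Theorem 3 give

$$\nu_y(p)=\theta_p(y)\ \text{ on }\mathcal P,\qquad \langle p\rangle=\nu_y(p)\ \text{ on }W.\tag{16}$$

Here $\theta_p(y)$ is the covector $\theta_p$ at the state $y$, applied to the vector $y$.

Fix $y$ and introduce the two ideals

$$I=\{p:\ \theta_p=0\text{ at }y\},\qquad J=\{p:\ \nu_y(pq)=0\text{ for all }q\}.$$

The covectors $\theta_a=\mathrm d\langle a\rangle$, $a\in V$, run through the cotangent space exactly once, so $\mathcal P=V\oplus I$. By (16), $I\subset J$. For $g\in I$, equations (11) and (16) give

$$\nu_y(q\,\partial_jg)=\nu_y(\partial_j(qg))-\nu_y(g\,\partial_jq)=0 .$$

Thus $\partial_jI\subset J$ as well.

Differentiating $\mathcal P=V+I$, we obtain $\mathcal P=V'+J$. Positivity on $V'$ therefore implies $\nu_y(p^2)\ge0$ for *all* polynomials $p$.

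The next step is standard in the theory of moments [9]. The form $\nu_y(pq)$ is a scalar product on the finite dimensional algebra $\mathcal P/J$. Multiplications by the $v_i$ are commuting symmetric operators on it. Diagonalizing them shows that $\nu_y=\sum_\alpha\rho_\alpha\delta_{w_\alpha}$ with $\rho_\alpha>0$ and distinct real $w_\alpha$, and that $J$ consists of the polynomials vanishing at these points.

The ideal $J^2$ consists of the polynomials vanishing there together with their gradients, so $I\subset J^2$. Conversely, let $q\in J$. The function $y'\mapsto\nu_{y'}(q^2)$ is nonnegative and vanishes at $y$. Its differential $\theta_{q^2}$ thus vanishes at $y$, which means $q^2\in I$. By polarization, $J^2\subset I$.

Hence $\mathcal P=V\oplus J^2$, which says that the points are poised. Formula (15) follows from (16).

For the converse, take poised points and positive weights. The tangent space to the family $\sum_\alpha\rho_\alpha\delta_{w_\alpha}$ is spanned by the values and first derivatives at the $w_\alpha$. Poisedness means that the map from $(\rho_\alpha,w_\alpha)$ to $y$ is a local diffeomorphism. Its local inverse extends by scaling to a cone and defines a positive extensive closure. The tangent space contains $\nu\circ\partial_j$ and is stable under multiplication by polynomials, so Theorem 3 applies. ∎

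Summing up, the Jacobi identity forces a moment closure to be an exact reduction with finite support in velocity. Positivity and extensivity then leave only cold beams.

## 4 Particular Realizations

The Poisson structure of the infinite moment hierarchy goes back to Kupershmidt, Manin and Gibbons [10]. Grmela, Hong, Jou, Lebon and Pavelka [11] carried both the Hamilton and the Godunov structure to the infinite Grad hierarchy and left the general problem of finite realizations open.

In one dimension, the Jacobi identity was solved for three moments and, in particular cases, for four [12]. Waterbags give Hamiltonian closures with any number of moments [13], and Oufar and Chandre [2] put the known examples into a common form. The characteristic speeds of a waterbag closure are its distinct real contour velocities. Theorem 2 is therefore false for $d=1$.

In arbitrary dimension, Burby [3], following Scovel and Weinstein [14], constructed Poisson brackets from finite sums of derivatives of a Dirac distribution. He distinguishes such exact reductions from closures found by imposing the Jacobi identity. The sufficiency part of Theorem 3 is the principle behind exact reductions. The necessity part shows that, for Grad spaces in $d\ge2$, imposing the Jacobi identity produces nothing else.

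### 4.1 MaxEnt and Grad Closures

**Corollary 1.** *Let the state variables be polynomial moments that include the pressure tensor. A MaxEnt closure is not Hamiltonian on any nonempty open set. Grad's closure is not Hamiltonian in any neighborhood of a Maxwellian.*

*Proof.* A MaxEnt closure [15] has the form $\hat f=\Psi(\lambda_\beta z_\beta)$, where $\Psi$ is determined by the entropy and $\Psi'\geq0$. Its variations are $h\,z_\beta\,\delta\lambda_\beta$ with a weight $h\ge0$ that does not vanish almost everywhere. Grad's closure [16] has variations of the same form at a Maxwellian, with $h$ equal to that Maxwellian. In both cases $T_k=C_kC^{-1}$, where

$$C_{\alpha\beta}=\int dv\,h\,z_\alpha z_\beta,\qquad (C_k)_{\alpha\beta}=\int dv\,h\,(k\cdot v)\,z_\alpha z_\beta .$$

Since $C$ is positive definite and $C_k$ is symmetric, $T_k$ is diagonalizable. Theorem 2 applies. ∎

### 4.2 Euler Fluid Mechanics

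We can now state in what sense the hydrodynamic bracket of [1] is exceptional.

**Corollary 2.** *Let $V$ be a finite dimensional space of polynomials that contains $1$, $v_i$, $|v|^2$ and is invariant under rotations and translations of $v$. It has a Hamiltonian closure for which (6) has the Godunov structure if and only if $V=\mathrm{span}(1,v_i,|v|^2)$.*

*Proof.* Translation invariance gives $\partial_jV\subset V$. Suppose that $V$ is larger than $\mathrm{span}(1,v_i,|v|^2)$. We claim that it contains a quadratic form that is not a multiple of $|v|^2$.

This is clear if $V\subset\mathcal P_2$. Otherwise, differentiation produces an element of degree three, with leading part $p\ne0$. If every $\partial_jp$ were a multiple of $|v|^2$, Euler's identity would give $p=|v|^2\,\beta\cdot v$. But then $\partial_jp=\beta_j|v|^2+2v_j\,\beta\cdot v$ is not such a multiple. This proves the claim.

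Rotations act irreducibly on traceless quadratic forms. Hence $V\supset\mathcal P_2$, and Theorem 2 excludes the Godunov structure.

For $V=\mathrm{span}(1,v_i,|v|^2)$, take the local Maxwellian. There the kinetic entropy density and the local equilibrium entropy have the same gradient with respect to $f$. The bracket (2) is therefore the hydrodynamic Poisson bracket of [1], with the energy field replacing the entropy field. Equations (6) are Euler's equations, which have the Godunov structure [7]. ∎

### 4.3 Ten Moments

The failure of one closure of this level was shown in [4]. In fact all closures fail, with no assumption of positivity, symmetry or extensivity.

**Corollary 3.** *The space $\mathcal P_2$ has no Hamiltonian closure on any nonempty open set.*

*Proof.* Suppose it has one. Put $\tilde v=v-u/\rho$, and let $P$ and $Q$ be the second and third moment tensors of $\tilde v$ with respect to $\nu$. By Theorem 1(a), we may shrink the open set so that $\rho\ne0$ and $\det P\ne0$.

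Fix $y$ and $k\ne0$. Since the $\theta_a$, $a\in\mathcal P_2$, span the cotangent space, there is a polynomial

$$g=(k\cdot\tilde v)^3-\tilde v\cdot\Gamma\tilde v-\beta\cdot\tilde v-\gamma,\qquad\Gamma=\Gamma^T,$$

with $\theta_g=0$ at $y$. Then $\theta_a\,g(T)=\theta_g\,a(T)=0$ for all $a$, so $g(T)=0$. By (11), $\nu_y(\partial_j(\tilde v_ig))=0$. With $\tau=Q(k,k,\cdot)$ this reads

$$\nu_y(g)\,\delta_{ij}+3\tau_ik_j=2(P\Gamma)_{ij}.\tag{17}$$

The symmetry of $\Gamma$ forces $P^{-1}\tau$ to be parallel to $k$. Thus $Q(k,k,l)=0$ whenever $l\cdot Pk=0$.

Choose a basis with $e_i\cdot Pe_j=\epsilon_i\delta_{ij}$, $\epsilon_i=\pm1$; in this paragraph there is no summation. Taking $k=e_i$ and $k=e_i+e_j$ shows that only the components $Q_{iii}$ can be nonzero. For $i\ne j$, the choice $k=e_i+se_j$, $l=s\epsilon_ie_i-\epsilon_je_j$ gives $s\epsilon_iQ_{iii}=s^2\epsilon_jQ_{jjj}$ for all $s$. Hence $Q=0$ on the whole open set.

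The moments of $\nu$ up to order three are then homogeneous functions of degree one in $y$, and Euler's identity gives $\nu_y(g)=\theta_g(y)=0$. From (17) we get $\Gamma=0$, and then $\gamma=0$. The equations $\nu_y(\partial_jg)=0$ determine $\beta$, and we arrive at

$$g=(k\cdot\tilde v)^3-\frac{3\,k\cdot Pk}{\rho}\,k\cdot\tilde v .$$

For $k\cdot Pk\ne0$, the matrix $T_k$ is thus annihilated by a cubic with simple roots. This contradicts Theorem 2. ∎

### 4.4 Cold Beams

Superpositions of cold beams are a classical exact reduction [17]. We now determine when they close the hierarchy of all moments up to order $N$.

We use the theorem of Alexander and Hirschowitz [18], which was applied to moment problems in [19]. It states that the values and gradients at $K$ general points of $\mathbb C^d$ impose $\min\{K(d+1),\binom{N+d}{d}\}$ independent conditions on polynomials of degree at most $N$. The exceptions are exactly $N=2$ with $2\le K\le d$, and

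$$(d,N,K)=(2,4,5),\ (3,4,9),\ (4,3,7),\ (4,4,14).$$

**Corollary 4.** *For $d\ge2$ and $N\ge2$, the space $\mathcal P_N$ has a positive, extensive, Hamiltonian closure if and only if*

$$N\ge3,\qquad d+1\ \text{ divides }\binom{N+d}{d},\qquad (d,N)\notin\{(2,4),(4,3),(4,4)\}.$$

*Proof.* By Theorem 4, we need $K=\binom{N+d}{d}/(d+1)$ to be an integer and the interpolation determinant to be nonzero at some real points. The determinant is a polynomial in the points, so this happens exactly when it is nonzero at general complex points. For $N=2$, an integer $K=(d+2)/2$ lies in the exceptional range. For $(d,N)=(3,4)$, $K$ is not an integer. The other three exceptions are those listed. ∎

In three dimensions the admissible orders are the odd $N\ge3$ and $N\equiv6\pmod 8$. The first is the 20-moment level, closed by five beams. By Theorem 4, the levels with 13, 14, 21, 26 and 35 moments have no such closure, since these numbers are not divisible by four.

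### 4.5 Thirteen Moments: A Closure without Positivity

Positivity cannot be omitted from Theorem 4. Let $d=3$ and $V=\mathcal P_2+\mathrm{span}(v_i|v|^2)$. We take Burby's second-order ansatz [3], with a center $w$ that is not required to be a gradient:

$$\nu(p)=\rho\,p(w)+m_i\,\partial_ip(w)+\tfrac12S_{ij}\,\partial_i\partial_jp(w),\qquad S=S^T.$$

It has thirteen parameters. Its tangent space is spanned by the functionals of order at most two at $w$ and by the three functionals $\nu\circ\partial_j$. This space is stable under multiplication by polynomials, because multiplication by $v_i-w_i$ lowers the order.

Let $w=0$ and let $S$ be positive definite. Suppose that $\omega+\nu\circ\partial_k$, with $\omega$ of order at most two, vanishes on $V$. Evaluation on $v_i|v|^2$ gives $(\mathrm{tr}\,S)k+2Sk=0$, so $k=0$. Evaluation on $\mathcal P_2$ then gives $\omega=0$.

The thirteen moments are therefore local coordinates on this invariant family, and Theorem 3 gives an extensive Hamiltonian closure. It is not positive, by Theorem 4, and not strongly hyperbolic, by Theorem 2.

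## 5 Concluding Remarks

A kinematics-preserving hierarchy keeps the Poisson structure as long as the distribution function remains among the state variables. We have determined what happens when it is removed by a local closure, in $d\ge2$ and with the pressure tensor retained. The Jacobi identity then holds only for exact reductions, and it excludes the Godunov structure of (6). Among the Galilean invariant moment levels that contain the energy, the MaxEnt passage preserves the kinetic Poisson structure only for Euler's fluid mechanics.

The results concern the inherited bracket (2). They do not exclude Hamiltonian and hyperbolic theories whose brackets are postulated or obtained by deleting terms, as in [11, 20]. Because the Jacobi identity does not involve the energy, no choice of energy can make a non-Hamiltonian closure Hamiltonian. A different energy may, however, change the hyperbolicity of the resulting equations. Two questions are left open.

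*Question 1.* Does Theorem 4 remain true without extensivity?

*Question 2.* Can closures that depend on the gradients of $y$, as those of the Chapman-Enskog method do, satisfy the Jacobi identity and give a well posed time evolution?
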